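# One trilinear estimate for the dispersion-generalized KP-I equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the quasilinear and sharp semilinear well-posedness theorems of Kinoshita, Sanwal and Schippa for KP-I equations. Both regimes, on the cylinder and on the plane, follow from one trilinear estimate, proved by Cauchy–Schwarz and one-variable calculus. The proof also covers the classical KP-I equation on the cylinder. One planar statement of theirs, well-posedness in the full subcritical range, is false. We disprove it and determine the correct threshold.

## 1. Results

Let $\alpha\ge2$, and let $\mathbb D$ be $\mathbb R\times\mathbb T$ or $\mathbb R^2$. Consider
$$\partial_tu-\partial_xD_x^\alpha u-\partial_x^{-1}\partial_y^2u=u\partial_xu,\qquad u(0)=\phi. \tag{1}$$
Write $\langle r\rangle=\max(1,|r|)$ and $\|\phi\|_{H^{s_1,s_2}}=\|\langle\xi\rangle^{s_1}\langle\eta\rangle^{s_2}\hat\phi\|_2$. Define:

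| $\mathbb D$ | $\alpha_c$ | $s_0$ | $s^*$ |
|---|---|---|---|
| $\mathbb R\times\mathbb T$ | $5$ | $\frac{11}6-\frac{2\alpha}3$ | $\frac{1-\alpha}4$ |
| $\mathbb R^2$ | $\frac52$ | $6-\frac{11\alpha}4$ | $\frac14-\frac{3\alpha}8$ |

*Local well-posedness* means that data of norm at most $r$ have a solution up to time $T=c\langle r\rangle^{-C}$. The solution is unique in the space $F^s\subset C([0,T];H^{s,0})$ of §4 and depends continuously on the data.

**Theorem.**

**(A)** If $2\le\alpha<\alpha_c$, $s>s_0$ and $s\ge0$, then (1) is locally well-posed for real data in $H^{s,0}$.

**(B)** If $\alpha\ge\alpha_c$ and $s>s^*$, then (1) is locally well-posed for complex data in $H^{s,0}$, with analytic solution map. For real data it is globally well-posed in $L^2$.

**(C)** Let $\alpha\ge\alpha_c$, $s<s^*$ and $0<t\le1$. There are smooth real data $\phi_n\to0$ in $H^{s,0}$ whose solutions satisfy $u_n(t)\not\to0$ in $H^{s,0}$.

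**(D)** If $2\le\alpha<\alpha_c$, there is no $C^2$ solution map near $0$ in any $H^{s_1,s_2}$.

### Previous results

The best results I know are those of Kinoshita, Sanwal and Schippa [KSS]. I refer throughout to the arXiv version.

- On the cylinder, their main Theorems 1.4 and 1.5 are (A) for $\alpha>2$, (B) and (C).
- On the plane, (A) is their Theorems 6.1 and 7.1. The case $\alpha=2$ is due independently to Guo [G].
- Part (D) is contained in their Theorems 5.2 and 5.3.

Earlier work treated the energy space for $\alpha=2$ [IKT, R], smaller planar ranges for $2<\alpha<4$ [SS], and $s>-9/8$ for $\alpha=4$ on the plane [LYZ]. Guo and Molinet [GM] have a simplified argument for the planar case $\alpha=2$. It gives unconditional uniqueness, but it needs $s>3/4$ and quotes the trilinear estimate of [IKT].

### What is new

*The proof.* The argument of [KSS] uses $\ell^2$-decoupling, Whitney and Córdoba–Fefferman decompositions, and a general nonlinear Loomis–Whitney theorem. It has separate case analyses for each domain and regime. It also needs an existence theory for regular data and the Bona–Smith argument.

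None of these is used here. Two counting lemmas give one estimate, Proposition 3, and modulations do not appear after that. The quasilinear theory follows from one inequality for sequences, Lemma 4, which gives convergence of Galerkin approximations directly for rough data. We quote only textbook facts about Sobolev spaces on an interval.

*An additional case.* Part (A) includes KP-I itself on the cylinder, for $s>1/2$. A result of this kind is anticipated but not proved in [KSS].

*A correction.* Theorem 9.1 of [KSS] asserts the local part of (B) on the plane for all $s>1-\frac{3\alpha}4$. Since $1-\frac{3\alpha}4<s^*$, part (C) disproves this. In case (ii) of their Proposition 9.2, the low frequency is replaced by the high one in a power with exponent $\frac12+s+\varepsilon$. That step fails when the exponent is negative.

*Borrowed ideas.* Fourier restriction norms and level-set counting come from Bourgain [B]. An integral like the one in Lemma 1 appears in Hadac's work on KP-II [H]. The double Cauchy–Schwarz step in Lemma 2 is from [KoS, KiS]. Short-time norms combined with energy estimates are from [IKT], and frequency weights for tails from [KT]. The time scales and the use of regularity $-\frac12$ for differences follow [KSS]. The examples in §7 build on [MST, BT, KSS].

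### Notation

Put $\kappa=1$ on the cylinder and $\kappa=0$ on the plane. Frequencies are $\zeta=(\xi,\eta)$, with counting measure in $\eta$ when $\kappa=1$. Let
$$\omega(\zeta)=\xi|\xi|^\alpha+\eta^2/\xi,\qquad U(t)=e^{it\omega(D)},\qquad B(u,v)=\frac12\int_0^tU(t-t')\partial_x(uv)\,dt'.$$
Equation (1) means $u=U(t)\phi+B(u,u)$. For $u\in C_tL^2$ this makes sense on the Fourier side, since $u^2\in C_tL^1$. For $s<0$, $B$ is extended by continuity.

For $Q\in2^{\mathbb Z}$, $u_Q$ is the sharp Fourier restriction of $u$ to $Q/2<|\xi|\le Q$. The restriction to $|\xi|\le n$ is $\Pi_n$. For three dyadic frequencies we always write
$$N=\max(N_1,N_2,N_3),\qquad M=\min(N_1,N_2,N_3),\qquad K=\min(N_1,N_2).$$
They interact only if the two largest are comparable, and we assume this throughout.

## 2. Two counting lemmas

Let $\zeta=\zeta_1+\zeta_2$ with $0<\xi_1\le\xi_2$. Put $p_i=\eta_i/\xi_i$ and $p=\eta/\xi$. Completing the square gives
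$$\Omega:=\omega(\zeta)-\omega(\zeta_1)-\omega(\zeta_2)=R-\frac{\xi_1\xi_2}{\xi}(p_1-p_2)^2=R-\frac{\xi}{\xi_1\xi_2}(\eta_1-p\xi_1)^2, \tag{2}$$
where
$$R=R(\xi_1,\xi_2)=\xi^{\alpha+1}-\xi_1^{\alpha+1}-\xi_2^{\alpha+1}\sim\xi_1\xi^\alpha.$$
In this section $L\ge1$, and $J$ is an interval of length $O(L)$.

**Lemma 1.** For fixed $\zeta$ and $0<m\le\xi/2$,
$$|\{\zeta_1:\ 0<\xi_1\le m,\ \Omega\in J\}|\lesssim m\,(\kappa+L\langle\xi\rangle^{-\alpha/2}).$$

*Proof.* For fixed $\xi_1$, the admissible real $\eta_1$ form at most two intervals. The number of integers among them exceeds their total length by at most 2. It therefore suffices to bound the area when $\kappa=0$.

The intervals have length $O((L\xi_1)^{1/2})$, which settles $\xi\le1$. In general, substituting $\tau=\Omega$ for $\eta_1$ bounds the area by
$$\int_J\int_{\{0<\xi_1<m,\ R>\tau\}}\frac{m^{1/2}}{\sqrt{R-\tau}}\,d\xi_1\,d\tau.$$
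With $\xi$ fixed,
$$\frac{dR}{d\xi_1}=(\alpha+1)(\xi_2^\alpha-\xi_1^\alpha)\gtrsim\xi^{\alpha-1}(\xi-2\xi_1)\ge\xi^\alpha\,\frac{m-\xi_1}m .$$
So the inner domain is empty or an interval $(a,m)$, on which $R-\tau\gtrsim\xi^\alpha m^{-1}(\xi_1-a)(m-\xi_1)$. Since $\int_a^m[(r-a)(m-r)]^{-1/2}dr=\pi$, the inner integral is $O(m\xi^{-\alpha/2})$. ∎

**Lemma 2.** Let $M\le N$ and $J\subset[-3c_0MN^\alpha,3c_0MN^\alpha]$, where $c_0=c_0(\alpha)$ is small. Let $E$ be the set of $(\zeta_1,\zeta_2)$ with
$$M/2\le\xi_1\le M,\qquad N/4\le\xi_2\le N,\qquad\xi_1\le\xi_2,\qquad\Omega\in J.$$
Then, for $g_i\ge0$,
$$\Big(\iint_Eg_1(\zeta_1)g_2(\zeta_2)g_3(\zeta_1+\zeta_2)\Big)^2\lesssim\frac{L\,(\kappa+LN^{-\alpha/2})}{MN^{\alpha-1}}\prod_i\|g_i\|_2^2.$$

*Proof.* By reflection in $\eta$, we may add the condition $p_1\ge p_2$ to $E$. Cauchy–Schwarz in $\zeta_2$, and then in $\zeta_1$, bounds the left side by
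$$\|g_2\|_2^2\iint g_1(\zeta_1)^2g_3(\zeta')^2\,|W|\,d\zeta_1d\zeta',$$
where
$$W=\{\zeta_2:\ (\zeta_1,\zeta_2)\in E,\ (\zeta'-\zeta_2,\zeta_2)\in E\}.$$
To estimate $|W|$, fix $\zeta_1$, $\zeta'$ and $\tau\in J$. Write $\xi_1'=\xi'-\xi_2$ and $p'=\eta'/\xi'$. The constraints on the first coordinates confine $\xi_2$ to an interval. On it define
$$\Phi(\xi_2)=\Big[\Big(\frac1{\xi_1}+\frac1{\xi_2}\Big)(R(\xi_1,\xi_2)-\tau)\Big]^{1/2},\qquad
\Psi(\xi_2)=\Big[\frac{\xi_1'}{\xi'\xi_2}(R(\xi_1',\xi_2)-\tau)\Big]^{1/2}.$$
For small $c_0$, all of $J$ lies in $[-R/2,R/2]$ for both values of $R$. Thus $\sqrt{R-\Omega}=\sqrt{R-\tau}+O(L(MN^\alpha)^{-1/2})$. Apply (2) to both pairs, using also $p-p_2=\frac{\xi_1}\xi(p_1-p_2)$ for the second. On $W$ this gives
$$p_1-p_2=\Phi(\xi_2)+O\Big(\frac L{MN^{\alpha/2}}\Big),\qquad p'-p_2=\Psi(\xi_2)+O\Big(\frac L{N^{1+\alpha/2}}\Big). \tag{3}$$

The function $\Psi$ decreases, because both factors in its bracket do. The function $R(\xi_1,\cdot)$ is convex and vanishes at $0$, so $\partial_2R\ge R/\xi_2$. Hence
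$$\frac{2\Phi'}{\Phi}=\frac{\partial_2R}{R-\tau}-\frac{\xi_1}{(\xi_1+\xi_2)\xi_2}\ge\Big(\frac23-\frac12\Big)\frac1{\xi_2}.$$
As $\Phi\sim N^{\alpha/2}$, we get $(\Phi-\Psi)'\gtrsim N^{\alpha/2-1}$.

Subtracting the relations (3) now confines $\xi_2$ to an interval of length $O(LM^{-1}N^{1-\alpha})$. For each $\xi_2$, the second relation confines $\eta_2=\xi_2p_2$ to an interval of length $O(LN^{-\alpha/2})$. This gives the required bound on $|W|$. ∎

## 3. The trilinear estimate

Let $b=\frac12+\epsilon$ with $0<\epsilon<\frac14$. Constants may depend on $\alpha$, $s$ and $\epsilon$. For an interval $I$, $0<a<1$ and $w(t)=U(-t)u(t)$, set
$$\|u\|_{a,I}^2=\frac1{|I|}\int_I\|w\|_2^2\,dt+|I|^{2a-1}\iint_{I^2}\frac{\|w(t)-w(t')\|_2^2}{|t-t'|^{1+2a}}\,dt\,dt'.$$
This is the $H^a$ norm of $w$ after rescaling $I$ to $[0,1]$.

We use the following standard facts on $[0,1]$; see [LM, Chapter 1]. They pass to $L^2$-valued functions by expansion in an orthonormal basis.

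- **(S1)** $H^b$ embeds in the continuous functions. Hence $\|u\|_{1-b,I'}\le\|u\|_{b,I'}\lesssim\|u\|_{b,I}$ for $I'\subset I$.
- **(S2)** There is a bounded extension operator $H^b\to H^b(\mathbb R)$. Extension by zero is bounded $H^{1-b}\to H^{1-b}(\mathbb R)$.
- **(S3)** $\|w\|_{H^b}\sim\|w(0)\|+\|w'\|_{(H^{1-b})^*}$.

By (S3) and density, the energy identity $\|w(t)\|_2^2-\|w(0)\|_2^2=2\operatorname{Re}\int_0^t(w',w)$ holds for all $w\in H^b$.

For any symbol with $|\mathfrak m(\xi_1,\xi_2,\xi_3)|\le1$, put
$$\Lambda_I(u_1,u_2,u_3)=\int_I\int_{\zeta_1+\zeta_2+\zeta_3=0}\mathfrak m\prod_i\hat u_i(t,\zeta_i)\,dt.$$
We define this first for bounded frequency supports, and then by continuity using the next estimate.

**Proposition 3.** Let $|I|=\delta\le1$, and let $u_i$ have dyadic frequency $N_i$. Put
$$\Theta=(\kappa\delta+\langle N\rangle^{-\alpha/2})^{1/2},\qquad\lambda=\delta KMN^{\alpha-1},\qquad\Gamma=\Theta\,(\delta K)^{1/2}\langle\lambda\rangle^{b-1}.$$
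Then
$$|\Lambda_I(u_1,u_2,u_3)|\lesssim\Gamma\,\|u_1\|_{b,I}\|u_2\|_{b,I}\|u_3\|_{1-b,I}.$$

*Proof.* Extend the functions by (S2), the third one by zero. Let $f_i$ be the moduli of their space-time Fourier transforms. Put $L=1/\delta$ and $\sigma=\tau-\omega(\zeta)$. It suffices to estimate $\Lambda=f_1*f_2*f_3(0)$ in terms of the norms
$$\|f\|_{(a)}=L^{1/2}\|\langle\sigma/L\rangle^af\|_2.$$
Cut $f$ into layers $jL\le\sigma<(j+1)L$, $j\in\mathbb Z$. Let $[f]$ be $L^{1/2}$ times the sum of their $L^2$ norms. Since $b>\frac12$, we have $[f]\lesssim\|f\|_{(b)}$.

*First bound.* We claim that
$$\|f_1*f_2\|_2\lesssim\Theta K^{1/2}[f_1][f_2]. \tag{4}$$
By Plancherel, reflecting either factor in the origin does not change the left side. Reflection also preserves layers, because $\omega$ is odd. So we may assume that each factor is a single layer with $\xi_i>0$. By symmetry we keep only the part of the convolution with $\xi_1\le\xi_2$.

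For a fixed output $(\tau,\zeta)$, $\Omega$ lies in an interval of length $2L$. Given also $\zeta_1$, $\tau_1$ lies in an interval of length $L$. By Lemma 1 with $m=\min(K,\xi/2)$, the domain of integration has measure $O(L^2K\Theta^2)$. Cauchy–Schwarz gives (4).

If $\lambda\le1$, then (4) and $\|f_3\|_2\le\delta^{1/2}\|f_3\|_{(1-b)}$ finish the proof. Assume from now on that $\lambda>1$, so that $N>1$.

*Second bound.* Put $\Sigma=c_0MN^\alpha$. If $f_3$ is supported in $|\sigma|\le\Sigma$, we claim that
$$\Lambda\lesssim\Theta\,(MN^{\alpha-1})^{-1/2}\|f_1\|_{(b)}\|f_2\|_{(b)}[f_3]. \tag{5}$$
The part of $f_1$ with $|\sigma|>\Sigma$ has $L^2$ norm at most $\Sigma^{-1/2}\|f_1\|_{(b)}$. Applying (4) to $f_2*f_3$ gives (5) for this part, since $N/\Sigma\sim(MN^{\alpha-1})^{-1}$. The same holds for $f_2$.

So suppose that all three factors are single layers within $|\sigma|\le\Sigma$. Split according to the signs and order of the $\xi_i$. After relabelling and reflection, $0<\xi_1\le\xi_2$. Then $\Omega=\sigma_1+\sigma_2+\sigma_3$ lies in an interval as in Lemma 2. By Young's inequality, the $\tau$-integrals are at most $L^{1/2}\prod_i\|f_i(\cdot,\zeta_i)\|_{L^2_\tau}$. Lemma 2 gives
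$$\Lambda\lesssim\Theta\,(MN^{\alpha-1})^{-1/2}L^{3/2}\prod_i\|f_i\|_2.$$
Summing over layers proves (5).

*Conclusion.* Split $f_3$ at $|\sigma|=c_0\lambda L$, which is at most $\Sigma$. The two parts satisfy
$$\|f_3^{\rm high}\|_2\lesssim\delta^{1/2}\lambda^{b-1}\|f_3\|_{(1-b)},\qquad[f_3^{\rm low}]\lesssim\lambda^{b-1/2}\|f_3\|_{(1-b)}.$$
Use (4) for the first and (5) for the second. Both give the constant $\Gamma$. ∎

## 4. The solution space

Define
$$(\beta,\theta)=\begin{cases}\big(\tfrac13(5-\alpha)_+,\ \tfrac16(5-\alpha)_+\big)&\text{on }\mathbb R\times\mathbb T,\\ \big((5-2\alpha)_+,\ \tfrac\alpha4\big)&\text{on }\mathbb R^2,\end{cases}\qquad d=\theta+\frac{\alpha-1}2.$$
Then $\beta+4\theta\ge5-\alpha$. Moreover:

- $\beta=d=1$ if $\alpha=2$, and $\beta<1<d$ if $\alpha>2$;
- $s_0=\frac12+\beta-d$ if $\alpha<\alpha_c$;
- $\beta=0$ and $s^*=-d/2$ if $\alpha\ge\alpha_c$.

For $0<T\le1$ set
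$$\|u\|_{F_Q}=\sup_I\|u_Q\|_{b,I},\qquad\operatorname{osc}_Qu=\sup_I\|u_Q-U(t-t_I)u_Q(t_I)\|_{b,I}.$$
Here $I\subset[0,T]$, $|I|\le T\langle Q\rangle^{-\beta}$, and $t_I$ is the left endpoint of $I$. Clearly
$$\operatorname{osc}_Qu\lesssim\|u\|_{F_Q}\le\sup_t\|u_Q(t)\|_2+\operatorname{osc}_Qu. \tag{6}$$
Let $\|u\|_{F^s}^2=\sum_Q\langle Q\rangle^{2s}\|u\|_{F_Q}^2$. Then $F^s$ is a Banach space embedded in $C([0,T];H^{s,0})$, and $\|U(t)\phi\|_{F^s}\sim\|\phi\|_{H^{s,0}}$. Shortening the time interval does not increase the norm.

From now on $\Gamma$ is evaluated at $\delta=T\langle N\rangle^{-\beta}$. Then $\Theta\lesssim\langle N\rangle^{-\theta}$, and
$$\Gamma\lesssim(TK)^{1/2}, \tag{7}$$
$$\Gamma\lesssim T^\epsilon M^{-1/2}(KM)^\epsilon\langle N\rangle^{-d+(\alpha-1-\beta)\epsilon}, \tag{8}$$
$$\sum_{N_1\lesssim N_2}N\Gamma\lesssim T^{1/4}\qquad\text{for fixed }N_2\sim N_3. \tag{9}$$
Indeed, (7) is immediate, and it implies (8) and (9) when $N\lesssim1$. For $N\ge1$, (8) follows from $\langle\lambda\rangle\ge\lambda$. In (9) we have $K\sim M\sim N_1$, so
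$$N\Gamma\lesssim T^{1/4}N^{(5-\alpha-\beta-4\theta)/4}\,\lambda^{1/4}\langle\lambda\rangle^{\epsilon-1/2}.$$
The power of $N$ is nonpositive, and the sum over $\lambda\sim\delta N_1^2N^{\alpha-1}$ converges geometrically.

Proposition 3 yields, for $t\le T$,
$$|\Lambda_{[0,t]}(u_{N_1},v_{N_2},z_{N_3})|\lesssim\langle N\rangle^\beta\Gamma\,\|u\|_{F_{N_1}}\|v\|_{F_{N_2}}\|z\|_{F_{N_3}}, \tag{10}$$
$$\|B(u_{N_1},v_{N_2})\|_{F_{N_3}}\lesssim N_3\langle N\rangle^\beta\Gamma\,\|u\|_{F_{N_1}}\|v\|_{F_{N_2}}, \tag{11}$$
$$\operatorname{osc}_{N_3}B(u_{N_1},v_{N_2})\lesssim N\Gamma\,\|u\|_{F_{N_1}}\|v\|_{F_{N_2}}\qquad\text{if }N_3\sim N. \tag{12}$$
To prove these, cut an interval $I$ into $k$ equal pieces $I_j$ of length at most $\delta$. Apply Proposition 3 on each piece, noting that $\Gamma$ increases with $\delta$. Taking $I=[0,t]$ and $k=\lceil\langle N\rangle^\beta\rceil$ gives (10).

For (11) and (12), use (S3) and test against $z$ with $\|z\|_{1-b,I}\le1$. The definition of the norm gives $\sum_j\|z\|_{1-b,I_j}^2\le k$, and hence $\sum_j\|z\|_{1-b,I_j}\le k$. For (11), take $I=[0,T]$ and the same $k$, and use (S1). For (12), take the intervals defining $\operatorname{osc}_{N_3}$ and $k=O(1)$.

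## 5. Proof of (B)

Here $\beta=0$, $d>1$ and $s>-d/2$. We show that, for all small $\epsilon$,
$$\|B(u,v)\|_{F^s}\lesssim T^\epsilon\|u\|_{F^s}\|v\|_{F^s}. \tag{13}$$
By symmetry take $N_1\le N_2$. By (11), the coefficient to be summed is $N_3\Gamma\langle N_3\rangle^s\langle N_1\rangle^{-s}\langle N_2\rangle^{-s}$.

- If $N_3\sim N_2$ and $N_1\le1$, the weights cancel. Use (9), followed by square summation over $N_2\sim N_3$.
- If $N_3\sim N_2$ and $N_1>1$, then (8) bounds the coefficient by
$$T^\epsilon M^{-s-1/2}N^{1-d+O(\epsilon)}\lesssim T^\epsilon N^{(1-d)/2+O(\epsilon)}.$$
- If $N_3\ll N_1\sim N_2$, then (8) and $\langle M\rangle^{s+1/2}\le\langle N\rangle^{s+d/2}$ bound it by
$$T^\epsilon M^{1/2}\langle M\rangle^s\langle N\rangle^{-d-2s+O(\epsilon)}\le T^\epsilon\min(1,M)^{1/2}\langle N\rangle^{-(s+d/2)+O(\epsilon)}.$$

The last two bounds are summable over their ranges, so (13) holds. The contraction principle gives existence and analytic dependence for $T=c\langle r\rangle^{-1/\epsilon}$. Applying (13) on short subintervals gives uniqueness in $F^s$.

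For a real solution in $F^0$, the cubic term in the energy identity converges absolutely, by (10) and the same summation. Its symmetrized symbol is a multiple of $\xi_1+\xi_2+\xi_3=0$. So the $L^2$ norm is conserved, and the local theory iterates for all time. ∎

## 6. Proof of (A)

Put $\gamma=\beta-d+(\alpha-1-\beta)\epsilon$. For small $\epsilon$ we have $\gamma\le0$, with equality when $\alpha=2$, and $\gamma+\frac12+2\epsilon<s$. Set $\ell_Q=Q^{2\epsilon}\langle Q\rangle^{\gamma+1/2}$. By (8) and Cauchy–Schwarz,
$$\langle N\rangle^\beta\Gamma\lesssim T^\epsilon M^{-1/2}(KM)^\epsilon\langle N\rangle^\gamma,\qquad\sum_Q\ell_Q\|a\|_{F_Q}\lesssim\|a\|_{F^s}. \tag{14}$$

**Lemma 4.** Let $a,v\in F^s$ be real, with $\rho:=T^\epsilon\|a\|_{F^s}\le1$. Let $\Pi$ be the identity or some $\Pi_n$, with $\Pi v=v$. Suppose that $v=U(t)v(0)+\Pi B(a,v)$ holds on $|\xi|\le2Q$. Then
$$\|v\|_{F_Q}\lesssim\sum_{Q/2\le Q'\le2Q}\|v_{Q'}(0)\|_2+\rho^{1/2}S_Q,$$
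where
$$S_Q=\sum_{Q'}A(Q,Q')\|v\|_{F_{Q'}},\qquad A(Q,Q')=\Big(\frac Q{Q'}\Big)^{1/2}\min\Big(\frac Q{Q'},\frac{Q'}Q\Big)^\epsilon.$$
If $a=v$, the sum $S_Q$ may be restricted to $Q'>Q/32$.

*Proof.* Assume $S_Q<\infty$. Let $a^{\rm lo}=\Pi_{Q/32}a$ and $a^{\rm hi}=a-a^{\rm lo}$. Split $av$ into the transport term $a^{\rm lo}v$ and the remainder $a^{\rm hi}v$. If $a=v$, use instead $v^2=2v^{\rm lo}v+(v^{\rm hi})^2$, which holds on $|\xi|>Q/16$. This accounts for the last assertion.

Let $N_1,N_2$ be the frequencies of $a,v$, and let $N_3\in[Q/2,2Q]$ be the output frequency. In the remainder, $N\sim N_1$ and $M\sim\min(Q,N_2)$. So (14) gives
$$Q\langle N\rangle^\beta\Gamma\lesssim T^\epsilon\ell_{N_1}\frac Q{(MN_1)^{1/2}}\Big(\frac M{N_1}\Big)^\epsilon\lesssim T^\epsilon\ell_{N_1}A(Q,N_2). \tag{15}$$
In the transport term, $Q/4\le N_2\le4Q$. Apply (11) and (15) to the remainder. Apply (12), (9) and $s\ge0$ to the transport term. We obtain
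$$\operatorname{osc}_Qv\lesssim\rho S_Q.$$
By (11), (15) and (9), the dyadic Duhamel series also converges absolutely in $\|\cdot\|_{b,[0,T]}$ at these output frequencies. We may therefore use the energy identity term by term.

Take a smooth, real, even $\chi$, supported in $\frac14<|\xi|<2$ and equal to $1$ on $\frac12\le|\xi|\le1$. Apply the energy identity to $\chi(D_x/Q)v$. The projection $\Pi$ drops out, because $\Pi v=v$. By (10) and (15), the remainder contributes $O(\rho S_Q^2)$.

In the transport term, symmetrize in the two copies of $v$. The symbol becomes a constant times
$$\xi_2\chi^2(\xi_2/Q)+\xi_3\chi^2(\xi_3/Q).$$
This is $O(|\xi_2+\xi_3|)=O(N_1)$, since $\xi\chi^2(\xi/Q)$ is odd and uniformly Lipschitz. As $\gamma\le0$, (14) gives $N_1\langle N\rangle^\beta\Gamma\lesssim T^\epsilon\ell_{N_1}$. By (10), this term also contributes $O(\rho S_Q^2)$. Hence
$$\sup_t\|v_Q(t)\|_2^2\lesssim\|\chi(D_x/Q)v(0)\|_2^2+\rho S_Q^2,$$
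and (6) finishes the proof. ∎

**Step 1: approximate solutions.** For dyadic $n\ge1$ and real $\phi$, consider
$$u^n=U(t)\Pi_n\phi+\Pi_nB(u^n,u^n).$$
By (7) and (11), $\Pi_nB$ has norm $O_n(T^{1/2})$ on $\Pi_nF^0$. So this equation is locally solvable by contraction. It conserves the $L^2$ norm as in §5, so $u^n$ is global.

On the range of $\Pi_n$, the $F^s$ norm is equivalent to $\|\cdot\|_{b,[0,T]}$, with constants depending on $n$. Covering $[0,T]$ by overlapping short intervals shows that $\phi\mapsto u^n$ is continuous from $H^{s,0}$ to $F^s$, for every $T\le1$.

**Step 2: uniform bounds and tails.** For dyadic $j\ge1$, set
$$m_Q=\langle Q\rangle^s\min(1,\langle Q\rangle/j),\qquad X_j=\big\|m_Q\|u^n\|_{F_Q}\big\|_{\ell^2},\qquad e_j(\phi)=\big\|m_Q\|\phi_Q\|_2\big\|_{\ell^2}.$$
For $Q'>Q/32$ we have $m_Q\lesssim m_{Q'}$ and $A(Q,Q')\le(Q/Q')^{1/2}$. Lemma 4 with $a=v=u^n$ and Young's inequality give, whenever $T^\epsilon X_1\le1$,
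$$X_j\le Ce_j(\phi)+C(T^\epsilon X_1)^{1/2}X_j. \tag{16}$$
The constant is independent of $n$ and $j$.

Work on the ball $e_1(\phi)\le r$, and take $T=c\langle r\rangle^{-1/\epsilon}$ with $c$ small. By (16), $X_1\le4Cr$ implies $X_1\le2Cr$. The quantity $X_1=\|u^n\|_{F^s}$ is continuous on this connected ball and vanishes at $\phi=0$. So $X_1\le2Cr$ throughout the ball. Now (16) gives
$$\|(1-\Pi_{j/2})u^n\|_{F^s}\le X_j\le2Ce_j(\phi)\qquad\text{for all }n,j. \tag{17}$$

**Step 3: differences.** Let $a,v\in F^s$ be real, with $T^\epsilon\|a\|_{F^s}$ small. Suppose that $\Pi_nv=\Pi_nB(a,v)$. We claim that
$$\|v\|_{F^s}\lesssim\|(1-\Pi_{n/2})v\|_{F^s}. \tag{18}$$
Put $z_Q=Q^{-1/2}\|v\|_{F_Q}$. We first check that $\sup_Qz_Q<\infty$. For $Q\le1$, apply (11) with $N_3=Q$. Terms with $K\le Q$ have $N\sim Q$, and their coefficient is $O(QK^{1/2})$ by (7). Terms with $K>Q$ have $N_1\sim N_2$, and their coefficient is $O(Q^{1/2}\ell_{N_1})$ by (14). Summing gives $z_Q\lesssim\|a\|_{F^s}\|v\|_{F^s}$. For $Q>1$ the bound is trivial.

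For $Q\le n/2$, Lemma 4 with $\Pi$ the identity gives $z_Q\le\frac12\sup_{Q'}z_{Q'}$. Therefore
$$\sup_Qz_Q=\sup_{Q\ge n}z_Q\le n^{-s-1/2}\|(1-\Pi_{n/2})v\|_{F^s}.$$
Since $\sum_{Q<n}Q\langle Q\rangle^{2s}\lesssim n^{2s+1}$, this proves (18).

**Step 4: conclusion.** For $n'>n$, apply (18) with $v=u^{n'}-u^n$ and $a=u^{n'}+u^n$, decreasing $c$ if necessary. By (17),
$$\|u^{n'}-u^n\|_{F^s}\lesssim e_n(\phi).$$
The right side tends to $0$ uniformly on compact sets of data. So $u^n$ converges in $F^s$ to a limit $u$ that depends continuously on $\phi$. Since $(u^n)^2\to u^2$ in $C_tL^1$, the limit solves (1).

Finally, let $u,u'\in F^s$ be real solutions with the same data. On a short enough interval, (18) applies to $v=u-u'$ and $a=u+u'$ for every $n$. Letting $n\to\infty$ gives $v=0$ there, and iteration covers $[0,T]$. ∎

Higher regularity persists as well. To see this, use $m_Q=\langle Q\rangle^{s'}$ with $s'>s$ in (16), on short subintervals.

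## 7. Proof of (C) and (D)

Both parts use the same example. Let $n$ be a large real number, and let $k=1$ or $k=n^{(1-\alpha)/2}$. Put
$$\zeta_1^0=(k,0),\qquad\zeta_2^0=(n,q),\qquad q=\big(n(n+k)R(k,n)/k\big)^{1/2}\sim n^{1+\alpha/2}.$$
Then $\Omega(\zeta_1^0,\zeta_2^0)=0$. Since $q$ is continuous in $n$, we can let $n\to\infty$ along values for which $q$ is an integer. Let
$$P=\{\zeta:\ |\xi|\le ck^{-1}n^{1-\alpha},\ |\eta|\le cn^{-\alpha/2}\}.$$
Its measure is comparable to $k^{-1}n^{1-\alpha}$ on the cylinder and to $k^{-1}n^{1-3\alpha/2}$ on the plane.

By (2),
$$\frac\Omega{\xi_1}=(\alpha+1)\int_0^1(\xi_2+r\xi_1)^\alpha dr-\xi_1^\alpha-\frac{\xi_2}{\xi_1+\xi_2}(p_1-p_2)^2.$$
For $\zeta_i\in\zeta_i^0+P$, this has derivatives $O(n^{\alpha-1})$ in the $\xi_i$ and $O(n^{\alpha/2})$ in the $p_i$. Also $\xi_1\sim k$, and the $p_i$ vary by $O(ck^{-1}n^{-\alpha/2})$. Hence $|\Omega|\lesssim c$. Fixing $c$ small, we obtain
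$$\operatorname{Re}\int_0^te^{\pm it'\Omega}dt'\ge t/2\qquad(0<t\le1,\ \zeta_i\in\zeta_i^0+P). \tag{19}$$

**Proof of (D).** The second derivative at $0$ of a $C^2$ solution map would be the bounded bilinear map $(\phi_1,\phi_2)\mapsto2B(U\phi_1,U\phi_2)(t)$.

Take $k=n^{(1-\alpha)/2}$. Let $\hat\phi_i=|P|^{-1/2}$ on $\pm(\zeta_i^0+P)$ and $0$ elsewhere, so that $\phi_i$ is real and $\|\phi_i\|_2\sim1$. By (19), the Fourier transform of the image has modulus $\gtrsim tn$ on $\zeta_1^0+\zeta_2^0+\frac12P$.

The Sobolev weights on this set and on the support of $\hat\phi_2$ are comparable, and the weight of $\phi_1$ is comparable to $1$. So the bilinear map has norm $\gtrsim tn|P|^{1/2}$. This is comparable to $tn^{(5-\alpha)/4}$ on the cylinder and to $tn^{(5-2\alpha)/4}$ on the plane. Both are unbounded when $\alpha<\alpha_c$. ∎

**Proof of (C).** Take $T=1$ and $k=1$, so that $|P|\sim n^{-2d}$. For small $\mu>0$, let $\hat\phi_n=\mu|P|^{-3/4}$ on
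$$\pm(\zeta_2^0+P)\quad\text{and}\quad\pm(\zeta_1^0+\zeta_2^0+2P),$$
and $0$ elsewhere. Then $\phi_n$ is real and smooth, and $\|\phi_n\|_{H^{s,0}}\sim\mu n^{s+d/2}\to0$.

Put $h=U(t)\phi_n$. A frequency $\zeta_1\in\zeta_1^0+P$ of $h^2$ arises exactly from the pairs $\{\zeta_1+\zeta_2,-\zeta_2\}$ with $\zeta_2\in\zeta_2^0+P$. So (19) gives
$$\|\widehat{B(h,h)}(t)\|_{L^2(\zeta_1^0+P)}\gtrsim t\mu^2. \tag{20}$$

To control the rest of the solution, put $\nu=(d-1)/4>0$ and
$$\|u\|_Y^2=\sum_QQ^{-1}\langle Q\rangle^{-2\nu}\|u\|_{F_Q}^2.$$
By (11) and (8), the dyadic coefficients of $B:Y\times Y\to Y$ are bounded by
$$(N_1N_2N_3)^{1/2}\,\Gamma\,\langle N\rangle^{2\nu}\langle N_3\rangle^{-\nu}\lesssim\min(1,M)^\epsilon\langle N\rangle^{-2\nu+O(\epsilon)}\langle N_3\rangle^{-\nu}.$$
For small $\epsilon$ they are summable, so $B$ is bounded on $Y$.

Now $h$ has $x$-frequency comparable to $n$, and $\|h\|_Y\sim\mu n^\nu$. The frequencies of $h^2$ satisfy $|\xi|\le2$ or $|\xi|\sim n$. The same coefficients therefore give, as $n\to\infty$,
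$$\|B(h,w)\|_Y\le o(1)\|w\|_Y,\qquad\|(1-\Pi_2)B(h,h)\|_Y\lesssim n^{-\nu+O(\epsilon)}=o(1).$$
For the low frequencies, note that $\|h(t)^2\|_2\lesssim\|\hat\phi_n\|_1\|\hat\phi_n\|_2\sim\mu^2$. By (S3), $\|B(h,h)\|_{F_Q}\lesssim Q\mu^2$. Hence $\|\Pi_2B(h,h)\|_Y\lesssim\mu^2$.

For small $\mu$ and large $n$, contraction in $Y$ now solves
$$w=B(h,h)+2B(h,w)+B(w,w),$$
with
$$\|w\|_Y\lesssim\mu^2,\qquad\|w-B(h,h)\|_Y\lesssim\mu^4+o(1).$$
We have $Y\subset F^{-1/2-\nu}$ and $-\frac12-\nu>s^*$. By uniqueness, $u_n=h+w$ is the solution given by (B). Since $\hat h$ vanishes on $\zeta_1^0+P$, (20) yields
$$\|u_n(t)\|_{H^{s,0}}\ge c't\mu^2-C\mu^4-o(1).$$
For a fixed sufficiently small $\mu$, this stays away from $0$. ∎
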